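\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\theoremstyle{remark}
\newtheorem{Ex}[Cor]{Example}
\newtheorem{Rem}[Cor]{Remark}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\Gm{\mathbb G_{\mathrm m}}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\dist{\operatorname{dist}}
\newcommand\diag{\operatorname{diag}}
\newcommand\avg{\operatorname*{avg}}
\newcommand\wt{\widetilde}

\begin{document}

\title{Hilbert irreducibility along orbits of generic endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $f$ be a generic endomorphism of $\PP^k$ of degree at least two
  and let $Y\to\PP^k$ be a finite cover. We prove that if infinitely
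  many iterates of a curve lift to $Y$, then some iterate of $f$ lifts
  to $Y$. It follows that a cover which stays irreducible under
  pull-back by the iterates of $f$ is irreducible over all but
  finitely many iterates of any curve. This is a dynamical counterpart
  of the toric Bertini theorem.

  As a consequence, for constant generic maps over complex function
  fields we obtain the analog in every dimension of the arithmetic
  dynamical Mordell--Lang conjecture of Cahn, Jones and Spear.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be an algebraic variety and $\rho:Y\to X$ an irreducible finite
cover. For $X=\PP^k$, Bertini's theorem says that the cover stays
irreducible over a general line, and Hilbert's theorem says that it
stays irreducible over most rational points. Neither theorem applies to
a thin sequence of lines, curves or points prescribed in advance. The
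orbits of an endomorphism $f:X\to X$ are a basic source of such
sequences.

There is one evident obstruction. If the pull-back of $Y$ by some
iterate $f^j$ is reducible, then $Y$ is reducible along the tail of
every orbit. The problem of Hilbert irreducibility along orbits is to
decide whether there are other obstructions.

For algebraic groups this circle of questions was studied by Zannier
\cite{Zannier}, and later for abelian varieties in \cite{CDJLZ}. Its
geometric side is the toric Bertini theorem of Zannier and of Fuchs,
Mantova and Zannier.

\begin{Thm}[\cite{Zannier,FMZ}]
  Let $\rho:Y\to\Gm^k$ be a finite cover of degree $r$ whose pull-back
  by the $r$-th power map is irreducible. There is a finite union of
  proper algebraic subgroups such that $Y$ is irreducible over every
  coset of every subtorus not contained in this union.
\end{Thm}

In the absence of a group structure the problem is well understood in
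dimension one. The following statement was conjectured by Cahn, Jones
and Spear \cite{CJS}, who called it an arithmetic dynamical
Mordell--Lang conjecture and proved it for power maps $\rho$. The
general case is due to Pakovich and to Hyde and Zieve.

\begin{Thm}[\cite{Pakovich,Hyde}]
  Let $f,\rho$ be rational functions of degree at least two over a
  number field $K$, and let $x\in\PP^1(K)$. Then the set of $n$ with
  $f^n(x)\in\rho(\PP^1(K))$ is a finite union of arithmetic
  progressions, possibly with difference zero.
\end{Thm}

The proof rests on the growth of the genus in a tower of curves and on
Faltings' theorem. In higher dimension the second ingredient would have
to be replaced by the Bombieri--Lang conjecture. We are not aware of a
result of this type in dimension $k\ge2$, even over function fields,
for maps that come neither from algebraic groups nor from maps of one
variable. The recent work of Saleh and Yap \cite{SalehYap} on the
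degrees and intersections of iterated curves, for instance, concerns
products of two polynomials.

An endomorphism of $\PP^k$ is called \emph{generic} if the ratios of
its coefficients are algebraically independent over $\Q$. Almost every
endomorphism of a given degree is generic. For these maps Fakhruddin
proved the usual dynamical Mordell--Lang conjecture, which concerns
subvarieties rather than covers.

\begin{Thm}[\cite{Fakhruddin}]\label{thm:fakhruddin}
  Let $f$ be a generic endomorphism of $\PP^k$ of degree at least two.
  The only preperiodic irreducible subvarieties are points and $\PP^k$
  itself. Every infinite subset of an orbit is Zariski dense.
\end{Thm}

In this paper we solve the geometric problem of Hilbert irreducibility
along orbits for generic endomorphisms, in every dimension and every
degree. The cover and the curve are arbitrary, and in particular they
may depend on $f$. We do not solve the problem for all endomorphisms,
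and we prove nothing over number fields.

The proof rescales the iterated curves to an unstable manifold of $f$
and then shows that this entire curve does not lift to $Y$. The plan of
passing to an entire curve and examining its contact with the branch
locus appears in the work of Xie and Yuan \cite{XieYuan} on ramified
covers of abelian varieties. In place of the group structure we use a
homoclinic point, which makes the unstable manifold accumulate on
itself from all transverse directions. The resulting argument is a
higher-dimensional relative of the instability of tangencies observed
by Bedford, Lyubich and Smillie \cite{BLS}. The results and their
immediate consequences are collected in \S\ref{sec:statement}, and the
two main steps are carried out in \S\ref{sec:proofs}.

\section{Statement of the results}
\label{sec:statement}

\subsection{Notation}
\label{sec:notation}

Varieties are irreducible and defined over $\C$. We fix $d\ge2$, and
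all endomorphisms of projective space have degree $d$ unless they are
iterates. We assume $k\ge2$, except where the case $k=1$ is explicitly
allowed. A hypersurface is \emph{postcritical} if it equals $f^i(D)$
for some $i\ge1$ and some irreducible component $D$ of the critical
locus of $f$. We write $\dist$ for the chordal distance on $\PP^k$.

A \emph{cover} is a finite surjective morphism $\rho:Y\to\PP^k$ with
$Y$ a normal variety. We denote by $Y^\circ\subset Y$ the open set where
$\rho$ is \'etale. By the purity theorem of Zariski and Nagata,
$Y\setminus Y^\circ$ is empty or of pure codimension one. Its image is
the \emph{branch locus}. A map $\alpha$ to $\PP^k$ \emph{lifts} to $Y$
if $\alpha=\rho\circ\wt\alpha$, where $\wt\alpha$ is a morphism or a
holomorphic map according to the nature of $\alpha$. A rational lift of
a morphism from a normal variety is a morphism, since $\rho$ is finite.

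\subsection{Lifting the iterates of a subvariety}

Our main result is the following.

\begin{Thm}\label{thm:main}
  Let $f$ be a generic endomorphism of $\PP^k$, let $\rho:Y\to\PP^k$ be
  a cover, and let $\varphi:V\to\PP^k$ be a nonconstant morphism from a
  normal variety. If $f^n\circ\varphi$ lifts to $Y$ for infinitely many
  $n$, then $f^j$ lifts to $Y$ for some $j$.
\end{Thm}

The converse is clear, since $f^n\circ\varphi$ then lifts for all
$n\ge j$. The theorem is deduced in \S\ref{sec:admissible} from two
statements of an analytic nature. The next two examples concern the
form of its conclusion and the hypothesis on $f$.

\begin{Ex}
  Take $Y=\PP^k$ and $\rho=f^j$. Then $f^n\circ\varphi$ lifts for all
  $n\ge j$. So one cannot conclude that $\rho$ has degree one, and the
  exponent $j$ cannot be bounded independently of the cover.
\end{Ex}

\begin{Ex}
  Let $f$ be the endomorphism of $\PP^2$ given in affine coordinates by
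  $f(z_1,z_2)=(z_2^3,z_1^3)$. Let $Y$ be the double cover obtained by
  adjoining $\sqrt{z_1}$, and let $\varphi(t)=(t^2,t+1)$. No iterate of
  $f$ lifts to $Y$, while $f^n\circ\varphi$ lifts exactly when $n$ is
  even. Thus Theorem~\ref{thm:main} fails for special maps, even when
  the orbit of the curve is Zariski dense.
\end{Ex}

\subsection{A dynamical Bertini theorem}

Let $\widehat Y$ be the Galois closure of a cover $Y$, with group $G$.
Let $\alpha$ be a morphism from a normal variety to $\PP^k$ whose image
is not contained in the branch locus. The monodromy group of the
pull-back of $Y$ by $\alpha$ is a subgroup $G(\alpha)\subset G$, defined
up to conjugacy. The map $\alpha$ lifts to $\widehat Y/H$ if and only if
$G(\alpha)$ is conjugate to a subgroup of $H$. Composing $\alpha$ on the
right with another morphism can only decrease this group. In particular
the groups $G(f^j)$ stabilize, up to conjugacy, to a group $G_\infty$.

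\begin{Thm}\label{thm:bertini}
  Let $f,Y,\varphi$ be as in Theorem~\ref{thm:main}. For all
  sufficiently large $n$ the group $G(f^n\circ\varphi)$ is defined and
  conjugate to $G_\infty$. In particular, if the pull-back of $Y$ by
  every iterate of $f$ is irreducible, then for all large $n$ the
  pull-back of $Y$ by $f^n\circ\varphi$ is irreducible over the function
  field of $V$.
\end{Thm}

\begin{proof}
  The map $f$ has countably many preperiodic points, so $\varphi(V)$
  contains a point with infinite orbit. By
  Theorem~\ref{thm:fakhruddin} this orbit meets the branch locus only
  finitely many times. Hence for large $n$ the group
  $G(f^n\circ\varphi)$ is defined and conjugate to a subgroup of
  $G_\infty$.

  Suppose that this subgroup is proper for infinitely many $n$. Then
  there is a subgroup $H$ with $|H|<|G_\infty|$ such that
  $f^n\circ\varphi$ lifts to $\widehat Y/H$ for infinitely many $n$. By
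  Theorem~\ref{thm:main} some $f^j$ lifts to $\widehat Y/H$. This gives
  $|G_\infty|\le|G(f^j)|\le|H|$, a contradiction. The last assertion
  holds because irreducibility means that the monodromy group acts
  transitively on a general fiber of $\rho$.
\end{proof}

\subsection{Rational points and powers in orbits}

A point of $\PP^k$ over a function field is a morphism from a normal
model of that field. Theorem~\ref{thm:main} therefore has the following
form, parallel to the conjecture of \cite{CJS}.

\begin{Cor}
  Let $f$ be generic, let $\rho:Y\to\PP^k$ be a cover, and let $K$ be a
  finitely generated extension of $\C$. For
  $x\in\PP^k(K)\setminus\PP^k(\C)$ the set
  \begin{equation}
    \{n\ge0:\ f^n(x)\in\rho(Y(K))\}
  \end{equation}
  is cofinite if some iterate of $f$ lifts to $Y$, and finite otherwise.
\end{Cor}

Since Theorem~\ref{thm:bertini} also applies to every finite cover of
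the source, it shows that ramification cannot stay inside a fixed finite
set. We state this for cyclic covers.

\begin{Cor}
  Let $f$ be generic and $\ell$ a prime. Let $h\ne0$ be a rational
  function on $\PP^k$ such that no $h\circ f^j$ is an $\ell$-th power.
  Let $\varphi:C\to\PP^k$ be a nonconstant morphism from a smooth
  projective curve, and let $S\subset C$ be finite. For all large $n$
  the function $h\circ f^n\circ\varphi$ has a zero or a pole outside $S$
  whose order is not divisible by $\ell$.
\end{Cor}

\begin{proof}
  Let $Y$ be obtained by adjoining $h^{1/\ell}$, so that $G_\infty$ has
  order $\ell$. As in the preceding proof, $h\circ f^n\circ\varphi$ is a
  well-defined nonzero function for large $n$. The curve $C$ has
  finitely many covers of degree $\ell$ unramified outside $S$. Let
  $\pi:C'\to C$ dominate all of them. If the conclusion fails for $n$,
  then $G(f^n\circ\varphi\circ\pi)$ is trivial. By
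  Theorem~\ref{thm:bertini} this happens for finitely many $n$.
\end{proof}

\subsection{Admissible endomorphisms}
\label{sec:admissible}

In the definitions of this paragraph we allow $k=1$. A fixed point $p$
of $f$ will be called a \emph{saddle} if one multiplier $\lambda$ has
modulus greater than one and the other $k-1$ have modulus less than one.
Zero multipliers are allowed. By the stable manifold theorem
\cite{Shub}, the local stable manifold of $p$ is a smooth hypersurface
$W=\{\sigma=0\}$, and $\sigma\circ f$ is the product of $\sigma$ and a
unit along $W$. The unstable manifold is parametrized by an entire curve
\begin{equation}
  \psi:\C\to\PP^k,\qquad \psi(0)=p,\quad \psi'(0)\ne0,\quad
  \psi(\lambda u)=f(\psi(u)).
\end{equation}
The objects $p,\sigma,\psi$ can be chosen to depend holomorphically on
$f$. The first two are local, and vary continuously under uniform
perturbations of $f$ near $p$.

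We say that a holomorphic map $e$ from a Riemann surface to $\PP^k$
\emph{crosses} if $\sigma\circ f^n\circ e$ has an isolated zero for some
$n$. Increasing $n$, we may assume that the corresponding point of $W$
is as close to $p$ as we like. By Hurwitz's theorem, crossing persists
under small perturbations of $e$ and of $f$. We say that $(f,p)$ has the
\emph{crossing property} if every nonconstant entire curve crosses.

An endomorphism $f$ is \emph{admissible} if it satisfies the following
conditions.
\begin{enumerate}
\item[(A1)] No subvariety of dimension $1,\ldots,k-1$ is periodic, and
  no periodic point is critical.
\item[(A2)] There is a saddle $p$ such that $(f,p)$ has the crossing
  property.
\item[(A3)] There is a biholomorphism $\Phi$ from a polydisc
  $U\subset\C\times\C^{k-1}$ centered at $0$ to a neighborhood of $p$
  which conjugates $f$ to
  \begin{equation}
    \Lambda(u,w)=(\lambda u,\mu w),\qquad
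    \mu=\diag(\mu_1,\ldots,\mu_{k-1}).
  \end{equation}
  The $\mu_i$ are nonzero, and
  $\log|\lambda|,\log|\mu_1|,\ldots,\log|\mu_{k-1}|$ are linearly
  independent over $\Q$.
\item[(A4)] The curve $\psi$ meets $W$ transversally at a point
  $\Phi(0,w)$ such that $w_i\ne0$ for all $i$.
\end{enumerate}

\begin{Thm}\label{thm:criterion}
  The conclusion of Theorem~\ref{thm:main} holds for every admissible
  endomorphism $f$.
\end{Thm}

\begin{Thm}\label{thm:existence}
  For every $k\ge2$ and $d\ge2$ there is an endomorphism of $\PP^k$ of
  degree $d$ which is both generic and admissible.
\end{Thm}

These are proved in \S\ref{sec:proof-criterion} and
\S\ref{sec:proof-existence} respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Any two generic endomorphisms of the same degree are conjugate under
  an automorphism of the field $\C$. Such an automorphism preserves
  covers, nonconstant morphisms and the existence of lifts. By
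  Theorem~\ref{thm:existence} we may therefore assume that $f$ is
  admissible, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{Rem}
  The argument gives no bound for the last exceptional $n$ in
  Theorem~\ref{thm:bertini}.
\end{Rem}

\section{Proofs}
\label{sec:proofs}

It remains to prove Theorems~\ref{thm:criterion}
and~\ref{thm:existence}. Both proofs use Brody's lemma \cite{Brody}: if
a sequence of holomorphic maps from a disc to $\PP^k$ has unbounded
derivatives on a compact set, then after affine reparametrizations a
subsequence converges locally uniformly to a nonconstant entire curve.

\begin{Lem}\label{lem:crossing}
  Let $f$ be an endomorphism of $\PP^k$, $k\ge1$. Let $e:S\to\PP^k$ be a
  nonconstant holomorphic map, where $S$ is $\C$ or a compact Riemann
  surface, and let $S_0\subset S$ be the complement of a closed discrete
  set.
  \begin{enumerate}
  \item The derivatives of the maps $f^n\circ e$ are not locally
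    uniformly bounded on $S_0$.
  \item If $(f,p)$ has the crossing property, then $e|_{S_0}$ crosses.
  \item The crossing property is an open condition on $(f,p)$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  Let $\omega$ be the Fubini--Study form. The forms
  $d^{-n}(f^n)^*\omega$ converge to the Green current
  $T=\omega+dd^c\gamma$, with uniform convergence of the potentials, so
  $\gamma$ is continuous \cite{Sibony}. If (1) fails, then $e^*T$
  vanishes on $S_0$. Having continuous potentials, it vanishes on $S$.
  Then $\gamma\circ e$ is bounded and superharmonic, hence constant.
  Thus $e^*\omega=0$, which is absurd.

  By (1) and Brody's lemma, reparametrized pieces of the maps
  $f^n\circ e|_{S_0}$ converge to a nonconstant entire curve. This curve
  crosses, and crossing persists, which proves (2). For (3), suppose that
  $(f_i,p_i)\to(f,p)$ and that $e_i$ is a nonconstant entire curve which
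  does not cross for $f_i$. By Brody's lemma we may assume that $e_i$
  converges to a nonconstant entire curve. The limit does not cross for
  $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
\label{sec:proof-criterion}

We begin with three independent lemmas. The first is the usual dominant
term argument for exponential sums.

\begin{Lem}\label{lem:dominant}
  Let $0<|\nu_i|<1$ for $i=1,\ldots,k$, with the numbers $\log|\nu_i|$
  linearly independent over $\Q$. If a holomorphic germ $I$ at
  $0\in\C^k$ satisfies $I(\nu_1^n,\ldots,\nu_k^n)=0$ for infinitely many
  $n$, then $I\equiv0$.
\end{Lem}

\begin{proof}
  Suppose that $I=\sum a_\alpha z^\alpha\ne0$. The numbers $|\nu^\alpha|$
  are distinct and tend to zero, so among the indices with
  $a_\alpha\ne0$ there is a unique one maximizing $|\nu^\alpha|$. For
  this index, dominated convergence gives
  $I(\nu_1^n,\ldots,\nu_k^n)/\nu^{n\alpha}\to a_\alpha\ne0$.
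\end{proof}

The second lemma is a well-known positivity property of the ramification
divisor. For smooth covers see \cite{Ein}. We include the proof because
our covers may be singular.

\begin{Lem}\label{lem:section}
  If $\rho:Y\to\PP^k$ is a cover of degree $r\ge2$, then $\rho^*\cO(-1)$
  has a nonzero algebraic section over $Y^\circ$.
\end{Lem}

\begin{proof}
  Let $\wt Y\to Y$ be a resolution which is an isomorphism over
  $Y^\circ$, and let $\wt\rho:\wt Y\to\PP^k$ be the induced map. The
  sheaf $\cF=\wt\rho_*K_{\wt Y}$ is torsion-free of rank $r$. Over
  $Y^\circ$ we have $K_{\wt Y}=\rho^*\cO(-k-1)$, so it suffices to show
  that $H^0(\cF(k))\ne0$.

  By the Grauert--Riemenschneider and Kawamata--Viehweg theorems
  \cite[\S4.3]{Lazarsfeld}, we have $R^i\wt\rho_*K_{\wt Y}=0$ and
  $H^i(\cF(t))=0$ for $i>0$ and $t\ge1$. Suppose that $H^0(\cF(k))=0$.
  Then the Hilbert polynomial of $\cF$ vanishes at $t=1,\ldots,k$, so it
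  equals $r\binom{t-1}{k}$ and $h^0(\cF(k+1))=r$. The sheaf $\cF(k+1)$ is
  $0$-regular in the sense of Castelnuovo and Mumford, hence globally
  generated. It has rank $r$ and is generated by $r$ sections, so it is
  trivial. Consequently $r=h^k(\cF)=h^k(\wt Y,K_{\wt Y})=1$, a
  contradiction.
\end{proof}

The third lemma controls how an orbit approaches a hypersurface. Its
proof adapts the Noetherian induction of Bell, Ghioca and Tucker
\cite{BGT}.

\begin{Lem}\label{lem:approach}
  Assume \textup{(A1)}. Let $B\subset\PP^k$ be a hypersurface, possibly
  reducible, let $x_j=f^j(x)$ be an orbit, and let $0<c<c'$. Then the set
  \begin{equation}
    J=\{j:\ \exp(-c'd^j)\le\dist(x_j,B)\le\exp(-cd^j)\}
  \end{equation}
  has density zero.
\end{Lem}

\begin{proof}
  Suppose not. Choose a minimal nonempty Zariski closed set
  $Z\subset B$ for which there is $a>0$ such that
  \begin{equation}
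    J'=\{j\in J:\ \dist(x_j,Z)\le\exp(-ad^j)\}
  \end{equation}
  has positive upper density. Then $Z$ is irreducible. By the pigeonhole
  principle there are arbitrarily large $i$ such that $J''=J'\cap(J'-i)$
  has positive upper density. Fix one with $ad^i>c'$.

  For $j\in J''$ both $x_j$ and $f^i(x_j)$ are within $\exp(-ad^j)$ of
  $Z$. By compactness $Z\cap f^{-i}(Z)$ is nonempty. By the {\L}ojasiewicz
  inequality there is $a'>0$ such that $x_j$ is within $\exp(-a'd^j)$ of
  this set for all large $j\in J''$. Minimality gives $f^i(Z)\subset Z$,
  and so $f^i(Z)=Z$. By (A1) the set $Z$ is a point $q$, and $f^i$ is a
  local biholomorphism at $q$. Hence for large $j\in J''$,
  \begin{equation}
    \dist(x_j,B)\le\dist(x_j,q)=O(\dist(x_{j+i},q))
    =O(\exp(-ad^{i+j})).
  \end{equation}
  This contradicts the lower bound in the definition of $J$.
\end{proof}

From now until the end of this subsection $f$ is admissible. We
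normalize $\psi(u)=\Phi(u,0)$. The formula
$\Phi=f^n\circ\Phi\circ\Lambda^{-n}$ extends $\Phi$ holomorphically to
the open set $\bigcup_{n\ge0}\Lambda^n(U)$, which contains
$\C\times\{0\}$. The extensions for different $n$ agree, because the
indices $n$ with $\Lambda^{-n}\xi\in U$ form an interval for each $\xi$.
Near any point, the extended map $\Phi$ is a biholomorphism followed by
an iterate of $f$. Therefore its germs are finite, and the critical
values of each germ lie in finitely many postcritical hypersurfaces.

The Zariski closure of $\psi(\C)$ is irreducible, invariant and of
positive dimension. By (A1) the curve $\psi$ is Zariski dense.

We shall twice use the following remark. If maps $e_n$ from discs
exhausting $\C$ to $\PP^k$ converge locally uniformly and lift to a cover
$Y$, then a subsequence of the lifts converges locally uniformly. This
follows from Montel's theorem, since $\rho$ is affine and proper.

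The next proposition is the central step.

\begin{Prop}\label{prop:etale}
  Let $\rho:Y\to\PP^k$ be a cover whose branch locus $B$ has no
  postcritical component. If $s\mapsto\psi(s^m)$ lifts to $Y$ for some
  $m\ge1$, then $\psi$ has a lift with values in $Y^\circ$.
\end{Prop}

\begin{proof}
  By (A4) there is a holomorphic germ $v\mapsto u(v)$ with $u(0)\ne0$
  such that
  \begin{equation}
    \psi(u(v))=\Phi(v,\beta(v)),
  \end{equation}
  where $\beta$ is holomorphic and $\beta_i(0)\ne0$ for all $i$. Applying
  $f^n$ and rescaling $v$, we obtain the maps
  \begin{equation}
    e_n(v):=\Phi\bigl(v,\mu^n\beta(\lambda^{-n}v)\bigr)
    =\psi\bigl(\lambda^nu(\lambda^{-n}v)\bigr),
  \end{equation}
  defined on discs of radius proportional to $|\lambda|^n$. The argument
  of $\psi$ on the right does not vanish, so it has a holomorphic $m$-th
  root. Hence $e_n$ has a lift $\wt e_n$. The maps $e_n$ converge to
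  $\psi$, so along an infinite set $\mathcal N$ of indices the $\wt e_n$
  converge to a lift $\wt\psi$ of $\psi$.

  Fix $v_0\in\C$. We claim that $\Phi$ has a holomorphic lift $\wt\Phi$
  near $(v_0,0)$ with $\wt\Phi(v,0)=\wt\psi(v)$. Choose a closed disc $D$
  centered at $v_0$ such that $\psi(D)$ lies in an affine chart $A$ of
  $\PP^k$ and $\psi(\partial D)$ avoids $B$. This is possible since $\psi$
  is Zariski dense. Embed $\rho^{-1}(A)$ as a closed subvariety of an
  affine space. The map $\rho$ is an unramified covering outside $B$.
  So there is a unique holomorphic lift $\eta(v,w)$ of $\Phi$, defined
  for $v$ in a thin annulus around $\partial D$ and for small $w$, with
  $\eta(v,0)=\wt\psi(v)$. For large $n\in\mathcal N$ we have
  \begin{equation}
    \wt e_n(v)=\eta\bigl(v,\mu^n\beta(\lambda^{-n}v)\bigr),
    \qquad v\in\partial D,
  \end{equation}
  since both sides are lifts of $e_n$ close to $\wt\psi$.

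  For $l\ge0$, a diagonal matrix $M$ and $\tau\in\C$, put
  \begin{equation}
    I_l(M,\tau)=\oint_{\partial D}v^l\,\eta\bigl(v,M\beta(\tau v)\bigr)\,dv .
  \end{equation}
  These vector-valued functions are holomorphic on a polydisc around
  $0\in\C^k$ which does not depend on $l$. For large $n\in\mathcal N$ the
  map $\wt e_n$ is holomorphic on $D$ with values in $\rho^{-1}(A)$, so
  $I_l(\mu^n,\lambda^{-n})=0$. By (A3) and Lemma~\ref{lem:dominant},
  $I_l\equiv0$. Now set $\tau=0$. Since no coordinate of $\beta(0)$
  vanishes, the points $M\beta(0)$ fill a neighborhood of the origin.
  Thus for all small $w$,
  \begin{equation}
    \oint_{\partial D}v^l\,\eta(v,w)\,dv=0,\qquad l\ge0 .
  \end{equation}
  The Cauchy integral of $\eta(\cdot,w)$ therefore extends $\eta$
  holomorphically to $v\in D$ and small $w$. By the identity principle,
  this extension takes values in $Y$, lifts $\Phi$, and restricts to
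  $\wt\psi$ for $w=0$. The claim is proved.

  Let $y=\wt\psi(v_0)$. The germ $\wt\Phi$ is finite and the normal germ
  $(Y,y)$ is irreducible of dimension $k$. So $\wt\Phi$ maps onto a
  neighborhood of $y$. If $\xi$ is not a critical point of $\Phi$, then
  $\wt\Phi\circ\Phi^{-1}$ is a local section of $\rho$ through
  $\wt\Phi(\xi)$. As $Y$ is locally irreducible, this implies
  $\wt\Phi(\xi)\in Y^\circ$. It follows that $\rho$ maps the germ of
  $Y\setminus Y^\circ$ at $y$ into the critical values of the germ of
  $\Phi$. If $y\notin Y^\circ$, then by purity the image of this germ is
  a $(k-1)$-dimensional subset of $B$ lying in finitely many postcritical
  hypersurfaces. This is excluded by hypothesis, so $y\in Y^\circ$.
\end{proof}

\begin{Prop}\label{prop:degree-one}
  If $\psi$ has a lift $\wt\psi:\C\to Y^\circ$ for a cover
  $\rho:Y\to\PP^k$, then $\rho$ has degree one.
\end{Prop}

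\begin{proof}
  Suppose that $\deg\rho\ge2$, and let $\theta$ be the section given by
  Lemma~\ref{lem:section}. Let $P\ne0$ be a form of degree $b\ge1$
  vanishing on the branch locus. Put $\|P\|([x])=|P(x)|/|x|^b$, and scale
  $P$ so that $\|P\|\le1$. For some $N\ge1$ the section
  $\theta\cdot\rho^*P^N$ extends to all of $Y$. Hence, for the standard
  metric on $\cO(-1)$,
  \begin{equation}\label{eq:theta}
    \log\|\theta\|\le-N\log\|P\|\circ\rho+O(1).
  \end{equation}

  Choose a holomorphic map $\Psi:\C\to\C^{k+1}\setminus\{0\}$
  representing $\psi$, and consider the characteristic function
  \begin{equation}
    \mathcal T(r)=\avg_{|u|=r}\log|\Psi(u)|-\log|\Psi(0)|.
  \end{equation}
  It is independent of the choice of $\Psi$, nondecreasing and unbounded.
  Let $F$ be a homogeneous polynomial map representing $f$. Then
  $F\circ\Psi$ represents $\psi(\lambda u)$, and
  $\log|F(x)|=d\log|x|+O(1)$. Thus
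  $\mathcal T(|\lambda|r)\ge d\,\mathcal T(r)-c_0$ for a constant
  $c_0\ge0$. Choosing $r_0\ge1$ with $\mathcal T(r_0)\ge c_0+1$, we get
  \begin{equation}\label{eq:growth}
    \mathcal T(|\lambda|^jr)\ge d^j,\qquad r\ge r_0,\quad j\ge0.
  \end{equation}

  The pull-back of $\theta$ by $\wt\psi$ is a holomorphic section of
  $\psi^*\cO(-1)$. It therefore has the form $a\Psi$ with $a$ entire,
  and $a\not\equiv0$ because $\psi$ is Zariski dense. The circular means
  of $\log|a|$ are bounded below for $r\ge1$. So \eqref{eq:theta} gives
  \begin{equation}\label{eq:proximity}
    \mathcal T(r)\le-N\avg_{|u|=r}\log\|P\|(\psi(u))+O(1),\qquad r\ge1.
  \end{equation}
  Put $\Psi_j=F^j\circ\Psi$ and
  \begin{equation}
    h_j(u)=-d^{-j}\log\|P\|\bigl(f^j(\psi(u))\bigr)
    =b\,d^{-j}\log|\Psi_j(u)|-d^{-j}\log|P(\Psi_j(u))| .
  \end{equation}
  By \eqref{eq:growth} and \eqref{eq:proximity}, for large $j$ the mean of
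  $h_j\ge0$ over the annulus $\mathcal A=\{r_0<|u|<2r_0\}$ is at least
  $1/(2N)$.

  The functions $d^{-j}\log|\Psi_j|$ are locally uniformly bounded. The
  subharmonic functions $d^{-j}\log|P(\Psi_j)|$ are locally uniformly
  bounded above. They are bounded below at the points $\lambda^{-j}u_1$,
  where $u_1$ is any point with $\|P\|(\psi(u_1))\ne0$. By the compactness
  theorem for subharmonic functions \cite[\S3.2]{Hormander}, the sequence
  $h_j$ is bounded in $L^2(\mathcal A)$.

  Hence there are $0<c<c'$ such that the area of
  $\{u\in\mathcal A:c\le h_j(u)\le c'\}$ is bounded away from zero for
  large $j$. By Fatou's lemma some $u\in\mathcal A$ belongs to these sets
  for a set of $j$ of positive upper density. By the {\L}ojasiewicz
  inequality, $\|P\|$ lies between constant multiples of two powers of the
  distance to $\{P=0\}$. So the orbit of $\psi(u)$ contradicts
  Lemma~\ref{lem:approach}.
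\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
  Restrict $\varphi$ to a curve in $V$ on which it is nonconstant, and
  pass to the smooth projective model of this curve. By (A2) and
  Lemma~\ref{lem:crossing} the resulting map crosses. So for some $n_0$
  and $m\ge1$, and a suitable local parameter $t$ on the curve,
  \begin{equation}
    f^{n_0}(\varphi(t))=\Phi(t^m,\gamma(t))
  \end{equation}
  with $\gamma$ holomorphic. Choose $\kappa$ with $\kappa^m=\lambda$. Then
  \begin{equation}
    f^{n_0+n}\bigl(\varphi(\kappa^{-n}s)\bigr)
    =\Phi\bigl(s^m,\mu^n\gamma(\kappa^{-n}s)\bigr)
    \longrightarrow\psi(s^m)
  \end{equation}
  locally uniformly in $s\in\C$. Infinitely many of the maps on the left
  lift to $Y$, so $\psi(s^m)$ lifts to $Y$.

  Let $B$ be the branch locus. By (A1), the images $f^i(D)$ of a
  component $D$ of the critical locus are pairwise distinct. Only finitely
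  many of them are contained in $B$. Therefore $f^{-j}(B)$ has no
  postcritical component if $j$ is large. Fix such a $j$.

  Since $\psi(s^m)=f^j(\psi(\lambda^{-j}s^m))$, the curve
  $\psi(\lambda^{-j}s^m)$ lifts to the fiber product of $f^j$ and $\rho$.
  This curve is Zariski dense in $\PP^k$, so it lifts further to the
  normalization $Y'$ of an irreducible component of the fiber product.
  After rescaling $s$, we see that $\psi(s^m)$ lifts to the cover
  $Y'\to\PP^k$, whose branch locus is contained in $f^{-j}(B)$. By
  Propositions~\ref{prop:etale} and~\ref{prop:degree-one} this cover has
  degree one, so it is an isomorphism. The projection $Y'\to Y$ is then a
  lift of $f^j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}
\label{sec:proof-existence}

We first construct a special map with the crossing property, and then
perturb it. Let $L=\{x_2=\cdots=x_k=0\}\subset\PP^k$, with coordinate
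$z=x_1/x_0$. Call $f=[F_0:\cdots:F_k]$ \emph{flat along $L$} if
$F_j\in(x_2,\ldots,x_k)^2$ for all $j\ge2$. In this case $L$ is invariant,
and a repelling fixed point of $f|_L$ is a saddle of $f$.

\begin{Prop}\label{prop:model}
  For every $k\ge1$ there is an endomorphism $f$ of $\PP^k$, flat along
  $L$ and with $f|_L$ as close as we like to $z\mapsto z^d$, such that
  $(f,p)$ has the crossing property for the fixed point $p\in L$ near
  $z=1$.
\end{Prop}

\begin{proof}
  For $k=1$ take $f(z)=z^d$. By Picard's theorem every nonconstant entire
  curve meets an iterated preimage of $1$.

  Let $k\ge2$, put $H=\{x_k=0\}$, and identify $\PP^k\setminus H$ with
  $\C^k$. Let $g_0$ be an endomorphism of $H$ given by induction, viewed
  also as a homogeneous polynomial map of $\C^k$. Choose a regular value
  $c\in\C^k$ of $g_0$ and put $Z=g_0^{-1}(c)$. Let $\Sigma\subset H$ be the
  finite set of directions of the lines joining two distinct points of
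  $Z$. The linear maps preserving $L$ form a connected group whose orbits
  in $H$ are all infinite. So we can choose such a map $A$, arbitrarily
  close to the identity, for which $g=A\circ g_0$ satisfies
  \begin{equation}\label{eq:secants}
    g(\Sigma)\cap\Sigma=\emptyset .
  \end{equation}
  The map $g$ is flat along $L$, and it has the crossing property by
  Lemma~\ref{lem:crossing}(3). Put $h=g-Ac$. Then $h^{-1}(0)=Z$, and $h$
  is a local biholomorphism at each point of $Z$.

  For $R>0$ the polynomial map $f_R=Rh$ extends to the endomorphism
  \begin{equation}
    f_R=[\,g(x_0,\ldots,x_{k-1})-x_k^dAc\ :\ x_k^d/R\,]
  \end{equation}
  of $\PP^k$. It is flat along $L$, satisfies $f_R^{-1}(H)=H$, and restricts
  to $g$ on $H$. As $R\to\infty$ it converges locally uniformly on
  $\PP^k\setminus Z$ to the map $f_\infty=[h]:\PP^k\setminus Z\to H$. The
  point $p$ is a saddle of each $f_R$, including $R=\infty$. Its local
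  stable manifold meets $H$ in the local stable manifold for $g$.

  We show that $(f_R,p)$ has the crossing property for large $R$. Suppose
  that this fails along a sequence $R\to\infty$. Let $\cL$ be the set of
  nonconstant entire curves $E:\C\to\PP^k$ which are locally uniform
  limits of holomorphic maps
  \begin{equation}
    E_i:\{|t|<r_i\}\to\C^k,\qquad r_i\to\infty,
  \end{equation}
  such that $E_i$ does not cross for $f_{R_i}$, with $R_i\to\infty$. A
  nonconstant entire curve which does not cross for $f_R$ is not contained
  in $H$, because $g$ has the crossing property. Apply
  Lemma~\ref{lem:crossing}(1) to it, on the complement of the preimage of
  $H$. We obtain discs in $\C^k$ which do not cross for $f_R$ and have
  arbitrarily large derivative at the center. By Brody's lemma, $\cL$ is
  nonempty. We reach a contradiction in three steps.

  \emph{Step 1. Every $E\in\cL$ takes values in $\C^k$ and satisfies
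  $h\circ E=\eta\cdot y$, with $\eta$ a nonconstant entire function and
  $y\in\C^k\setminus\{0\}$.}

  Suppose that $f_\infty\circ E$ is nonconstant. It extends across the
  discrete set $E^{-1}(Z)$ to an entire curve in $H$. By
  Lemma~\ref{lem:crossing}(2) this curve crosses for $g$ at a parameter
  outside $E^{-1}(Z)$. Thus $\sigma\circ f_\infty^n\circ E$ has an isolated
  zero for some $n$, along an orbit segment avoiding $Z$. Then $E_i$
  crosses for $f_{R_i}$ when $i$ is large, which is false. So
  $f_\infty\circ E$ is constant. Since $f_\infty|_H=g$ is finite, $E$ is not
  contained in $H$, and by Hurwitz's theorem it avoids $H$. The function
  $\eta$ is nonconstant because $h$ is finite.

  \emph{Step 2. If $\eta$ has a zero of order $m$, then $\cL$ contains a
  polynomial curve in $\C^k$ of degree at most $m$. If $m=1$, this curve
  is a line with direction $y$.}

  Take a small closed disc around this zero containing no other zero of
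  $\eta$. Let $t_i$ be a point of the disc where $|h\circ E_i|$ is minimal.
  The points $t_i$ converge to the zero. Write
  \begin{equation}
    h(E_i(t_i+t))=\sum_{j\ge0}a_{ij}t^j .
  \end{equation}
  Then $a_{i0}\to0$, the vectors $a_{im}$ converge to a nonzero multiple of
  $y$, and $|a_{ij}|\le K^{j+1}$ for a constant $K$. Put
  \begin{equation}
    \delta_i=\max(R_i^{-1},|a_{i0}|),\qquad
    \varepsilon_i=\min_{1\le j\le m}(\delta_i/|a_{ij}|)^{1/j},
  \end{equation}
  so that $\delta_i,\varepsilon_i\to0$. The Taylor coefficients of
  \begin{equation}
    Q_i(s)=\delta_i^{-1}h(E_i(t_i+\varepsilon_is))
  \end{equation}
  of order $j\le m$ have norm at most one, with equality for some
  $1\le j\le m$. Those of order $j>m$ have norm at most
  $K^{j+1}\varepsilon_i^{j-m}/|a_{im}|$. Along a subsequence, $Q_i$ therefore
  converges locally uniformly to a nonconstant polynomial map $Q$ of degree
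  at most $m$. If $m=1$, then $Q'$ is a multiple of $y$.

  The maps $R_i\delta_iQ_i$ are reparametrizations of $f_{R_i}\circ E_i$, so
  they do not cross. Suppose that $R_i\delta_i\to\infty$ along a
  subsequence. Then $\delta_i=|a_{i0}|$ for large $i$, and the choice of
  $t_i$ gives $|Q|\ge1$ on $\C$. A nonconstant polynomial map without zeros
  has nonconstant direction. So $[Q]$ is an element of $\cL$ contained in
  $H$, contrary to Step~1. Hence we may assume that $R_i\delta_i$ has a
  finite limit $\kappa\ge1$, and then $\kappa Q\in\cL$.

  \emph{Step 3. The contradiction.}

  Take any $E\in\cL$. Its image lies in an irreducible component $\Gamma$ of
  the curve $h^{-1}(\C y)$. The leading part $g$ of $h$ does not vanish
  outside the origin, so $h:\Gamma\to\C y$ has degree $d\deg\Gamma\ge2$. It
  is unramified over $0$, so $\Gamma$ contains at least two points of $Z$.
  The affine curve $\Gamma$ also has a place at infinity. By Picard's theorem
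  $E$ meets $Z$, that is, $\eta$ has a zero. By Step~2 the set $\cL$ contains
  a polynomial curve.

  Now let $E\in\cL$ be a polynomial curve of degree $n$. Then $\eta$ is a
  polynomial of degree $dn$. Since $h$ is a local biholomorphism at $Z$, a
  zero of $\eta$ of order $m$ is a zero of $E'$ of order $m-1$. Counted with
  multiplicity, the multiple zeros of $\eta$ thus number at most
  $2(n-1)<dn$. So $\eta$ has a simple zero, and by Step~2 the set $\cL$
  contains a line.

  Finally, let $E(t)=a+tv$ be any line in $\cL$. Then $\eta$ has $d\ge2$
  simple zeros, so $[v]\in\Sigma$. Comparing leading coefficients, we find
  $[y]=g([v])$. By Step~2 there is a line in $\cL$ with direction $g([v])$,
  and so $g([v])\in\Sigma$ as well. This contradicts \eqref{eq:secants}.
\end{proof}

\begin{Lem}\label{lem:homoclinic}
  There is a nonempty open set $\mathcal U$ of endomorphisms of $\PP^k$,
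  with a saddle $p(f)$ depending holomorphically on $f\in\mathcal U$, such
  that every $f\in\mathcal U$ satisfies \textup{(A2)}, and every
  $f\in\mathcal U$ satisfying \textup{(A3)} also satisfies \textup{(A4)}.
\end{Lem}

\begin{proof}
  Let $f_*=[F_0:\cdots:F_k]$ be given by Proposition~\ref{prop:model}. By
  Lemma~\ref{lem:crossing}(3) all nearby maps satisfy (A2). We use the affine
  coordinates $z=x_1/x_0$ and $y=(x_2/x_0,\ldots,x_k/x_0)$. Since the local
  stable manifold is transverse to $L$, the functions $y$ are coordinates on
  it.

  The unstable curve of $f_*$ lies in $L$. After scaling its parameter, it is
  close to $z=e^u$ on a large disc. So it passes through $p$ with nonzero
  derivative at a parameter $u_*$ near $2\pi i$. The point
  $p'=\psi(u_*/\lambda)$ is a preimage of $p$ close to $z=e^{2\pi i/d}$. For
  $f$ near $f_*$, the implicit function theorem gives a parameter $u(f)$ near
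  $u_*$ at which $\psi_f$ meets the local stable manifold transversally. Put
  \begin{equation}
    q(f)=\psi_f(u(f)),\qquad \Delta(f)=y(q(f))-y(p(f))\in\C^{k-1}.
  \end{equation}

  We claim that $\Delta$ is a submersion at $f_*$. Let $b(x_0,x_1)$ be a form
  of degree $d$ which vanishes at $p$ but not at $p'$. Let $f_\epsilon$ be
  obtained by adding $\epsilon b$ to $F_j$, where $j\ge2$. The point
  $q(f_\epsilon)$ is the image under $f_\epsilon$ of a point within
  $O(\epsilon)$ of $p'$. The point $p(f_\epsilon)$ is its own image and lies
  within $O(\epsilon)$ of $p$. The $y$-components of $f_*$ are $O(|y|^2)$ near
  $p$ and $p'$. Therefore
  \begin{equation}
    \Delta(f_\epsilon)=\epsilon\,\frac{b}{F_0}(p')\,\mathbf e_j+O(\epsilon^2),
  \end{equation}
  where $\mathbf e_j$ is the basis vector corresponding to $x_j/x_0$. This
  proves the claim.

  Let $f_1$ be obtained from $f_*$ by adding $\epsilon_jx_0^{d-1}x_j$ to $F_j$
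  for each $j\ge2$. We take the $\epsilon_j$ so small that $\Delta$ is a
  submersion at $f_1$, and such that the stable multipliers of $f_1$ are
  nonzero with multiplicatively independent moduli. The line $L$ is invariant
  under $f_1$, so $q(f_1)=p(f_1)$. By Poincar\'e's linearization theorem for
  nonresonant contractions, the restriction of each $f$ near $f_1$ to its
  local stable manifold is diagonal in coordinates $w_f$ centered at $p(f)$
  and holomorphic in $f$. The differential of $f\mapsto w_f(q(f))$ at $f_1$ is
  the composition of $d\Delta$ with an invertible linear map. So there is a
  nonempty open set $\mathcal U$ near $f_1$ on which no coordinate of
  $w_f(q(f))$ vanishes.

  Suppose that $f\in\mathcal U$ satisfies (A3). By nonresonance, the
  coordinates $w$ of (A3) on the stable manifold agree with $w_f$ up to order
  and scaling. For large $n$ the point $f^n(q(f))$ lies in $\Phi(U)$, and it
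  satisfies (A4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
  We show that almost every $f\in\mathcal U$ is generic and satisfies (A1)
  and (A3). By Lemma~\ref{lem:homoclinic} such a map is admissible. The
  nongeneric maps lie in countably many algebraic hypersurfaces, so they form
  a null set.

  For generic $f$, the first half of (A1) is part of
  Theorem~\ref{thm:fakhruddin}. For the second half, note that the maps with a
  critical point fixed by $f^n$ form a Zariski closed set defined over $\Q$.
  It suffices to exhibit one map with no periodic critical point. Let $\zeta$
  be a primitive $d$-th root of unity and $g(z)=1+(\zeta-1)z^{-d}$. The
  critical points $0,\infty$ of $g$ are not periodic, since
  \begin{equation}
    0\mapsto\infty\mapsto1\mapsto\zeta\mapsto\zeta .
  \end{equation}
  The $k$-th symmetric power of $g$ is an endomorphism of $\PP^k$ of degree
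  $d$. Its periodic points are effective divisors on $\PP^1$ supported on
  periodic points of $g$. The map $g$ is injective on a neighborhood of such a
  support, so its symmetric power is a local biholomorphism at such a divisor.

  It remains to check (A3). For any $k\times k$ matrix $M$, the polynomial map
  \begin{equation}
    x\mapsto Mx+(x_1^d,\ldots,x_k^d)
  \end{equation}
  of $\C^k$ extends to an endomorphism of $\PP^k$, and it has derivative $M$
  at the fixed point $0$. The variety of pairs $(f,p)$ with $f(p)=p$ is
  irreducible, being fibered over $\PP^k$ with fibers open in projective
  spaces. Hence the map sending $(f,p)$ to the characteristic polynomial of
  the derivative at $p$ is dominant. It follows that the multipliers
  $\nu=(\lambda,\mu_1,\ldots,\mu_{k-1})$ of $p(f)$ avoid any given null set
  for almost every $f\in\mathcal U$.

  For almost every $\nu\in(\C^*)^k$, the numbers $\log|\nu_i|$ are linearly
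  independent over $\Q$, and there are $c,\tau>0$ such that
  \begin{equation}
    |\nu^\alpha-\nu_i|\ge c|\alpha|^{-\tau}
    \qquad\text{for all $i$ and all multiindices with $|\alpha|\ge2$}.
  \end{equation}
  By Siegel's theorem (see \cite{Poschel}), a holomorphic germ with such
  multipliers is holomorphically conjugate to its diagonal linear part. Thus
  (A3) holds for almost every $f\in\mathcal U$.
\end{proof}

\end{document}
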